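\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Delaunay ends solutions via the balancing formula]{Solutions of the Cahn-Hilliard equation with Delaunay ends via the balancing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^3$ be a non degenerate embedded surface of constant mean curvature whose finitely many Delaunay ends point in different directions. Kowalczyk and Rizzi proved that $\Sigma$ is the limit interface of a family of entire solutions of $\eps\Delta u+\eps^{-1}(u-u^3)=\ell_\eps$. We give a short proof of their theorem. Instead of correcting the error until it decays along the ends, we control its effect by a conservation law. The proof does not need the ends to be regular, and it covers cylindrical ends.
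\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Cahn-Hilliard equation
\begin{equation}\label{CH}
\eps\Delta u+\frac1\eps(u-u^3)=\ell_\eps\qquad\text{in }\R^3,
\end{equation}
where $\ell_\eps$ is a constant. It describes the equilibria of a mixture of two phases $u=\pm1$. On a bounded domain it is satisfied by the critical points of
\[
\int\Big(\frac\eps2|\nabla u|^2+\frac{(1-u^2)^2}{4\eps}\Big)dx
\]
with prescribed mass, and $\ell_\eps$ is the Lagrange multiplier. By a theorem of Modica \cite{M}, the interfaces of minimisers converge to isoperimetric surfaces, which have constant mean curvature. In the opposite direction, Pacard and Ritor\'e \cite{PR} realised the non degenerate separating constant mean curvature hypersurfaces of a compact manifold as limit interfaces. For compact minimal interfaces there is also a variational proof, due to De Philippis and Pigati \cite{DP}. Minimal surfaces of finite total curvature in $\R^3$ were treated by del Pino, Kowalczyk and Wei \cite{DKW}.

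The basic non compact surfaces of nonzero constant mean curvature are the Delaunay surfaces $D_\tau$, $\tau\in(0,1]$. They are periodic surfaces of revolution, and $D_1$ is a cylinder. For $\tau<1$, Hern\'andez and Kowalczyk \cite{HK} found periodic solutions of \eqref{CH} with limit interface $D_\tau$.

More generally, let $\Sigma\subset\R^3$ be a connected, non compact, properly embedded surface of finite topology. It has an interior $\Sigma^+$ and an exterior $\Sigma^-$. We suppose that its mean curvature $H_\Sigma$, the sum of the principal curvatures for the inner normal $\nu$, is a positive constant. Each of its ends $E_1,\dots,E_k$ is then asymptotic to half of a Delaunay surface \cite{KKS}, and goes to infinity in the direction of a unit vector $\mathbf c_j$. We assume that
\begin{equation}\tag{H}
\mathbf c_i\ne\mathbf c_j\qquad\text{for }i\ne j.
\end{equation}
The surface is called \textit{non degenerate} if its Jacobi operator $\J:=\Delta_\Sigma+|A_\Sigma|^2$ has no kernel in $L^2(\Sigma)$.

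\begin{theorem}\label{main}
Let $\Sigma$ be non degenerate and satisfy (H). Then there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, equation \eqref{CH} with
\[
\ell_\eps=-\frac{\sqrt2}{3}H_\Sigma\Big(1-\frac29\eps^2H_\Sigma^2\Big)
\]
has a bounded smooth solution $u_\eps$, and
\[
u_\eps\to\pm1,\qquad\partial_x^\beta u_\eps\to0\qquad\text{as }\eps\to0,
\]
uniformly on compact subsets of $\Sigma^\pm$, for every multi index $\beta\neq0$.
\end{theorem}

This is the main theorem of Kowalczyk and Rizzi \cite[Theorem 1.2]{KR}. They assume in addition that every end is \textit{regular}, meaning that the variation of its Delaunay parameter extends to a global Jacobi field, and they carry out their estimates for non cylindrical ends. We need neither restriction. They introduce $\Sigma$ as Alexandrov embedded, but embeddedness is implicit there too, in the two sides $\Sigma^\pm$ and in the use of a tubular neighbourhood.

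The difficulty of the theorem is that the error of the natural approximate solution does not decay along the ends, while $\J$ has no right inverse on bounded functions. In \cite{KR} the periodic part of the error is removed by a Lyapunov-Schmidt reduction on each end, with Lipschitz dependence on $6k$ geometric parameters. A gluing procedure and a further reduction in weighted spaces then deal with the decaying part. That construction also describes the asymptotic periodicity of the solutions, which is not part of the theorem and is not addressed here.

Our proof leaves the error as it is, and has three steps.
\begin{enumerate}
\item We consider surfaces $S=(\mathrm{id}+X)(\Sigma)$ where $\nabla X$ is small but $X$ may be unbounded. One contraction in $L^\infty(\R^3)$ reduces \eqref{CH} to an equation $H_S=H_\Sigma+e_S$, with $e_S$ small. Since we use the distance to $S$ itself, an explicit one-dimensional profile is accurate enough.
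\item For bounded $g$, the equation $\J(X\cdot\nu)=g$ has a solution with bounded $\nabla X$, provided that a few integrals of $g$ along the ends stay bounded. We cut $g$ off when these integrals become too large, and solve the truncated nonlinear problem by the Schauder-Tychonoff theorem. This only requires $e_S$ to be continuous in $S$.
\item The integrals in question are controlled by the flux of $S$, and the translation invariance of \eqref{CH} forces the flux to be almost constant along each end. Hence the truncation never acts.
\end{enumerate}

Several ingredients come from earlier work. The reduction to an equation on the interface and the use of blow-up for linear estimates are standard in the subject \cite{PR,DKW}. The profile is the one used in \cite{HK,KR}. The flux and its balancing formula are taken from \cite{KKS}, and Schauder's theorem was applied to constant mean curvature surfaces by Kapouleas \cite{K}. In \cite{DKW} and in Caju and Gaspar \cite{CG}, invariance under rigid motions serves to remove finitely many Lagrange multipliers; step (3) is in the same spirit. Working with small strain rather than small displacement is familiar from the theory of infinite elastic rods, see Mielke \cite{Mi}.

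The paper is organised as follows. Section \ref{sec_surface} contains the geometry. Apart from textbook material, we quote only the description of Delaunay ends in Section \ref{sec_ends} and Proposition \ref{KMP}, and \cite{KR} relies on these as well. In Section \ref{sec_approx} we reduce \eqref{CH} to an equation for $S$ and show that the flux is almost conserved. In Section \ref{sec_proof} we solve that equation.

After a dilation we may assume that $H_\Sigma=1$. The constants $C$, and those implied by $O(\cdot)$, depend only on $\Sigma$ and on fixed cutoff functions. In particular they are uniform along the ends.

\section{About the surface}\label{sec_surface}

\subsection{Delaunay ends}\label{sec_ends}

We recall from \cite{MP} that $D_\tau$ has a conformal parametrisation
\[
Y_\tau(s,\theta)=(\rho(s)\cos\theta,\rho(s)\sin\theta,\xi(s)),\qquad\rho'^2+\xi'^2=\rho^2,\qquad\xi'=\tfrac12(\rho^2+\tau^2).
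\]
The function $\rho>0$ is periodic. It is not constant if $\tau<1$, and $\rho\equiv1$ if $\tau=1$. The principal curvatures are $\frac12(1\pm\tau^2/\rho^2)$, so that the Jacobi operator of $D_\tau$ is
\begin{equation}\label{B}
\rho^{-2}\big(\partial_s^2+\partial_\theta^2+B(s)\big),\qquad B=\frac{\rho^4+\tau^4}{2\rho^2}\le2\Big(\frac{\xi'}{\rho}\Big)^2\le2.
\end{equation}
The inner normal is
\[
\nu_\tau=(n_1\cos\theta,\,n_2\sin\theta,\,n_3),\qquad n_1=n_2=-\xi'/\rho,\qquad n_3=\rho'/\rho.
\]
As on every surface of constant mean curvature, the components of the normal are Jacobi fields.

\begin{theorem}[\cite{KKS}, see also {\cite[Theorem 2.2]{KMP}}]\label{KKS}
The surface $\Sigma$ is the union of a compact domain $\mathbf K$ and of its ends $E_1,\dots,E_k$. There are $\lambda\in(0,1]$ and $\tau_j\in(0,1]$ such that, after a rigid motion taking $\mathbf c_j$ to $(0,0,1)$, the end $E_j$ has a parametrisation by $(s,\theta)\in[0,\infty)\times S^1$ which differs from $Y_{\tau_j}$ by $O(e^{-\lambda s})$, together with each of its derivatives.
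\end{theorem}

We always use these coordinates on $E_j$, and we write $E_j[0,s]$ for the part of $E_j$ parametrised by $[0,s]\times S^1$. The end is called \textit{cylindrical} if $\tau_j=1$.

\subsection{Nondegeneracy and the Jacobi equation}

Non degeneracy enters only through the following consequence of Fredholm theory and duality. By elliptic regularity, the order of the Sobolev spaces in it is immaterial.

\begin{proposition}[{\cite[Corollary 2.6]{KMP}}]\label{KMP}
If $\Sigma$ is non degenerate, then $\J:e^{\alpha|y|}H^2(\Sigma)\to e^{\alpha|y|}L^2(\Sigma)$ is onto for every small $\alpha>0$.
\end{proposition}

These solutions may grow, so they cannot be used directly in a nonlinear problem. We will show that, under a condition on the data, they grow only through a slowly varying translation. For $g:\Sigma\to\R$ and $X:\Sigma\to\R^3$ we use the unweighted norms
\[
\|g\|:=\|g\|_{C^{0,1/2}(\Sigma)},\qquad\|X\|_*:=\sup_{\mathbf K}|X|+\|\nabla X\|_{C^{1,1/2}(\Sigma)},
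\]
where $X$ is differentiated componentwise. The \textit{moments} of $g$ along $E_j$ are $m_j[g]:=(p_j,q_j)$, where
\[
p_j(s):=\int_{E_j[0,s]}g\,\nu,\qquad
q_j(s):=\begin{cases}\displaystyle\frac1{2\pi}\int_0^s\!\!\int_0^{2\pi}e^{-is'}g(s',\theta)\,d\theta\,ds'&\text{if }\tau_j=1,\\[2mm] 0&\text{if }\tau_j<1.\end{cases}
\]
We also set $\omega_j(s):=\operatorname{Im}(e^{is}q_j(s))$. On a cylindrical end,
\begin{equation}\label{omega}
\omega_j''+\omega_j=\frac1{2\pi}\int_0^{2\pi}g\,d\theta,\qquad\omega_j^2+\omega_j'^2=|q_j|^2.
\end{equation}

\begin{proposition}\label{prop_G}
There is a linear map $G:C^{0,1/2}(\Sigma)\to C^{2,1/2}_{loc}(\Sigma;\R^3)$ such that $X=Gg$ solves $\J(X\cdot\nu)=g$ and satisfies
\begin{align}
\|X\|_*&\le C\big(\|g\|+\sup_{j,s}|m_j[g](s)|\big),\label{G1}\\
|\nabla(X-\omega_j\nu)|&\le C\big(\|g\|+|p_j(s)|\big)\qquad\text{on $E_j$, for }s\ge1.\label{G2}
\end{align}
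If $\|g_n\|$ is bounded and $g_n\to g$ locally uniformly, then $Gg_n\to Gg$ in $C^2_{loc}$.
\end{proposition}

\begin{proof}
Take $\alpha$ in Proposition \ref{KMP} so small that $e^{\alpha|y|}\le Ce^{\lambda s/3}$ on every end, and fix a bounded linear right inverse $G_0$ of $\J$. Let $h:=G_0g$. We may assume that $\|g\|=1$. By Schauder estimates, $h$ is bounded in $C^2(\mathbf K)$, and $|h|+|\nabla h|+|\nabla^2h|\le Ce^{\lambda s/3}$ on the ends. Fix an end $E_j$. Theorem \ref{KKS} gives
\begin{equation}\label{model}
(\partial_s^2+\partial_\theta^2+B)h=\hat g,\qquad\hat g=\rho^2g+O(e^{-2\lambda s/3}).
\end{equation}
We write
\[
h=h_1(s)\cos\theta+h_2(s)\sin\theta+h_3(s)+h^\perp,
\]
where $h^\perp$ contains the Fourier modes of order at least $2$, and we decompose $\hat g$ in the same way. Put $M(s):=1+|p_j(s)|$, and note that $M$ is $C$-Lipschitz.

\smallskip
\textit{Step (i): the high modes.} By \eqref{B} and \eqref{model}, the function $I(s):=\int_0^{2\pi}(h^\perp)^2d\theta$ satisfies
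\[
I''\ge2\int_0^{2\pi}\big((\partial_\theta h^\perp)^2-B(h^\perp)^2+\hat gh^\perp\big)d\theta\ge4I-C\sqrt I\ge I-C.
\]
Moreover $I(0)\le C$ and $I=o(e^s)$. Comparing $I$ with $C+ce^s$ and letting $c\downarrow0$, we get $I\le C$.

\smallskip
\textit{Step (ii): the low modes.} Each $h_i$ solves $h_i''+B_ih_i=\hat g_i$, where $B_1=B_2=B-1$ and $B_3=B$, and $n_i$ is a periodic solution of the homogeneous equation. Thus $(n_ih_i'-n_i'h_i)'=n_i\hat g_i$. By \eqref{model}, $\int_0^sn_i\hat g_i$ is a fixed multiple of the $i$-th component of $p_j(s)$, up to $O(1)$. Therefore
\begin{equation}\label{wronskian}
|n_ih_i'-n_i'h_i|\le CM.
\end{equation}

Suppose first that $n_i\not\equiv0$. Then $n_i^2+n_i'^2$ is periodic and positive. Set $a_i^0:=0$ and
\[
a_i^l:=\frac{h_in_i+h_i'n_i'}{n_i^2+n_i'^2}(l),\qquad l=1,2,\dots
\]
By \eqref{wronskian}, the Cauchy data of $h_i-a_i^ln_i$ at $s=l$ are $O(M(l))$, and this is clearly true also for $l=0$. Since $\hat g_i$ is bounded, the differential equation gives
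\[
\|h_i-a_i^ln_i\|_{C^1([l,l+1])}\le CM(l).
\]
Comparing two consecutive estimates at $s=l+1$, we find $|a_i^{l+1}-a_i^l|\le CM(l)$.

The only other case is $i=3$ on a cylindrical end, and then we set $a_3^l:=0$. By \eqref{omega} and \eqref{model}, $(\partial_s^2+1)(h_3-\omega_j)=O(e^{-2\lambda s/3})$, so that $|h_3-\omega_j|\le C$.

\smallskip
\textit{Step (iii): the vector field.} Let $\chi_0$ be a smooth function on $[0,1]$ which is $0$ near $0$ and $1$ near $1$. With $a^l:=(a_1^l,a_2^l,a_3^l)$, put
\[
a(s):=a^l+\chi_0(s-l)(a^{l+1}-a^l),\qquad l\le s\le l+1.
\]
Doing so on every end and setting $a=0$ on $\mathbf K$, we obtain a smooth map $a:\Sigma\to\R^3$, whose derivatives of order $1$ to $3$ are $O(M)$. We define
\[
w:=h-a\cdot\nu,\qquad Gg=X:=a+w\nu.
\]
Then $X\cdot\nu=h$. Since $|a|\le C(1+s)^2$, the term $a\cdot(\nu-\nu_{\tau_j})$ is bounded. Steps (i) and (ii) and the identity $\J\nu=0$ now give
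\[
\|w(s,\cdot)-\omega_j(s)\|_{L^2(S^1)}\le CM(s),\qquad\J w=g-\Delta_\Sigma a\cdot\nu-2\nabla a\cdot\nabla\nu.
\]
The last expression is $O(M)$ locally in $C^{0,1/2}$, and $|\omega_j|\le|q_j|$, so Schauder estimates for $w$ prove \eqref{G1}. By \eqref{omega} and the bound $|q_j|\le s$, we also have $\J\omega_j=O(1)$. Hence the interior $C^1$ estimate for $w-\omega_j$ proves \eqref{G2}.

Finally, a sequence $g_n$ as in the statement converges in $e^{\alpha|y|}L^2$. So $G_0g_n$ converges in $H^2_{loc}$, and also in $C^2_{loc}$, because it is locally bounded in $C^{2,1/2}$. The same follows for $a$ and $X$.
\end{proof}

\subsection{The auxiliary surfaces and their Fermi coordinates}\label{sec_Fermi}

For a small fixed $r_0>0$ and $\|X\|_*\le r_0$, we set
\[
Y:=\mathrm{id}+X,\qquad S:=Y(\Sigma).
\]
All the estimates below are uniform in $X$.

The only use of (H) is the following bound for the intrinsic distance of $\Sigma$:
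\begin{equation}\label{chord}
d_\Sigma(y,y')\le C|y-y'|.
\end{equation}
It holds on each compact set because $\Sigma$ is connected and embedded, and on each end by Theorem \ref{KKS}. If $|y|+|y'|$ is large and the two points are not on the same end, then both $d_\Sigma(y,y')$ and, by (H), $|y-y'|$ are comparable to $|y|+|y'|$. This proves \eqref{chord}.

It follows that $|X(y)-X(y')|\le\frac12|y-y'|$ if $r_0$ is small. Hence $S$ is a properly embedded $C^{2,1/2}$ surface with bounded curvature, which also satisfies \eqref{chord}. We denote by $\nu_S$ its unit normal close to $\nu$, by $S^+$ the side into which $\nu_S$ points, and by $S^-$ the other side. The mean curvature of $S$ is a smooth function of $\nabla X$ and $\nabla^2X$. Since $H_\Sigma$ is constant, its linearisation only involves $X\cdot\nu$, and
\begin{equation}\label{H_S}
H_S\circ Y=1+\J(X\cdot\nu)+\mathcal Q(X),\qquad\|\mathcal Q(X)\|\le C\|X\|_*^2.
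\end{equation}

Let $z:\R^3\to\R$ be the signed distance to $S$, positive in $S^+$. Integrating along a shortest path in $S$, we see that
\[
|(y'-y)\cdot\nu_S(y)|\le Cd_S(y,y')^2\le C|y'-y|^2\qquad\text{for }y,y'\in S.
\]
So there is a fixed $\delta>0$ such that the open balls of radius $2\delta$ tangent to $S$ do not meet $S$. Consequently $x=y+z\nu_S(y)$ defines $C^1$ coordinates $(y,z)\in S\times(-2\delta,2\delta)$ on $\{|z|<2\delta\}$. There $\nabla z=\nu_S(y)$, so that $z$ is of class $C^2$. If $\kappa_1,\kappa_2$ are the principal curvatures of $S$ at $y$, then \cite[Section 14.6]{GT}
\begin{equation}\label{lapl_z}
\Delta z=-\sum_{i=1}^2\frac{\kappa_i}{1-z\kappa_i}=-H_S(y)+O(z)\qquad\text{for }|z|\le\delta.
\end{equation}

\subsection{The flux}

The \textit{flux} of $S$ across the image of the circle $\{s\}\times S^1\subset E_j$ is the vector
\[
F_j(s):=-\int_0^{2\pi}\Big(\nu_S\circ Y+\frac12Y\Big)\times\partial_\theta Y\,d\theta.
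\]
The exterior derivative of the form $-(\nu_S+\frac12x)\times dx$ on $S$ is $(H_S-1)\nu_S\,dA$. Stokes' theorem therefore gives the balancing formula
\begin{equation}\label{balancing}
F_j(s)-F_j(0)=\int_{Y(E_j[0,s])}(H_S-1)\nu_S.
\end{equation}

\begin{lemma}\label{lem_flux}
Let $\|X\|_*\le r\le r_0$. Then, for every $j$ and $s$,
\begin{equation}\label{flux1}
F_j(s)-F_j(0)=\int_{E_j[0,s]}\J(X\cdot\nu)\,\nu+O(r^2).
\end{equation}
Suppose moreover that $E_j$ is cylindrical and that $\omega$ is a $C^1$ function of $s$. On any circle $\{s\}\times S^1$ where $|\omega|+|\omega'|\le r$ and $|\nabla(X-\omega\nu)|+e^{-\lambda s}\le r^2$, we have
\begin{equation}\label{flux2}
F_j(s)\cdot\mathbf c_j=\pi-\pi\big(\omega(s)^2+\omega'(s)^2\big)+O(r^3).
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant to $Y$ does not change $F_j(s)$. So $F_j(s)$ is a smooth functional of the restriction of $\nabla Y$ to the circle, for the sup norm, with bounds independent of $s$. Replace $X$ by $tX$, $0\le t\le1$, and call $\Phi(t)$ the common value of the two sides of \eqref{balancing}. The left-hand side shows that $\Phi''=O(r^2)$. The right-hand side and \eqref{H_S} show that $\Phi(0)=0$ and that $\Phi'(0)$ is the integral in \eqref{flux1}. This proves \eqref{flux1}.

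The number $F_j(s)\cdot\mathbf c_j$ is the integral over the curve $Y(s,\cdot)$ of the axial component of the unit conormal, minus the area enclosed by the projection of the curve on $\mathbf c_j^\perp$. This functional is stationary at the unit cylinder. Indeed, the axial component of the conormal takes its maximal value $1$ there, and length minus area is stationary at the unit circle.

On our circle, $\nabla Y$ differs by $O(r^2)$ from its value for the surface of revolution with radius $1-\omega$, and both differ by $O(r)$ from the value for the cylinder. By stationarity the two axial fluxes differ by $O(r^3)$, that is,
\[
F_j(s)\cdot\mathbf c_j=\frac{2\pi(1-\omega)}{\sqrt{1+\omega'^2}}-\pi(1-\omega)^2+O(r^3).
\]
Expanding the right-hand side gives \eqref{flux2}.
\end{proof}

\section{The approximate solution}\label{sec_approx}

In this section $S$ is any of the surfaces of Section \ref{sec_Fermi}, and $\eps$ is small, independently of $S$. We set $f(u):=u-u^3$ and write \eqref{CH} as
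\[
N(u):=\eps^2\Delta u+f(u)-\eps\ell_\eps=0.
\]

\subsection{First approximation}

Let $\mu:=\eps/(3\sqrt2)$ and $b:=\sqrt{1-3\mu^2}$, so that $\eps\ell_\eps=8\mu^3-2\mu$. Our profile is the classical travelling wave
\[
V(t):=\mu+b\tanh(bt/\sqrt2).
\]
Using $\sqrt2\,V'=b^2-(V-\mu)^2$, one checks that
\begin{equation}\label{ODE}
V''-\eps V'+f(V)=\eps\ell_\eps.
\end{equation}
The limits $u_\pm:=\mu\pm b$ are constant solutions of \eqref{CH}. Fix $\chi\in C_c^\infty((-\delta/2,\delta/2))$ equal to $1$ near $0$, and put
\[
U(z):=\chi(z)V(z/\eps)+(1-\chi(z))u_\pm\qquad\text{for }\pm z\ge0.
\]
We regard $U$ and $U'$ as functions on $\R^3$, through the signed distance. Note that $U'=0$ for $|z|\ge\delta/2$, and that $\eps|U'|\le Ce^{-|z|/\eps}$. The cutoff only produces exponentially small terms, so \eqref{ODE} and \eqref{lapl_z} give
\begin{equation}\label{error}
N(U)=\eps^2(1+\Delta z)U'+O(\eps^2)=\eps^2\big(1-H_S(y)\big)U'+\mathcal R,\qquad\|\mathcal R\|_\infty\le C\eps^2.
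\end{equation}

We will use the following form of the maximum principle. If $\Delta w=cw$ in $B_R(x)$, where the bounded function $c$ is at least a constant $c_0>0$, then
\begin{equation}\label{max}
|w(x)|\le6e^{-\sqrt{c_0}R/2}\sup_{B_R(x)}|w|.
\end{equation}
This follows by comparison with $x'\mapsto\sum_i\cosh(\sqrt{c_0}(x'_i-x_i))$. In particular, bounded entire solutions of such an equation vanish.

Suppose for instance that $N(u)=0$ and $|u-u_\pm|\le1/10$ in $B_R(x)$, with $R\ge2\eps$. Then $w=u-u_\pm$ solves such an equation with $c_0=\eps^{-2}$. By \eqref{max} and interior estimates on $B_\eps(x)$,
\begin{equation}\label{decay}
\eps^n|\nabla^n(u-u_\pm)(x)|\le C_ne^{-R/(2\eps)},\qquad n\ge0.
\end{equation}

\subsection{Reduction to an equation for the surface}

For a bounded continuous function $\phi$ on $\R^3$ we define
\[
P\phi(y):=\int_{-\delta}^{\delta}\phi(y+z\nu_S(y))\,U'(z)\,dz,\qquad y\in S.
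\]

\begin{proposition}\label{prop_red}
There are a function $u_S=U+\phi\in W^{2,2}_{loc}(\R^3)$ and a function $e_S$ on $S$ such that
\begin{equation}\label{reduced}
N(u_S)=\eps^2\big(1+e_S(y)-H_S(y)\big)U'\qquad\text{in }\R^3
\end{equation}
and
\begin{equation}\label{est_red}
\|\phi\|_\infty+\eps\|\nabla\phi\|_\infty\le C\eps^2,\qquad|e_S|\le C\eps,\qquad\|e_S\circ Y\|\le C\eps^{1/2}.
\end{equation}
For fixed $\eps$, the map $X\mapsto e_S\circ Y$ is continuous from $\{\|X\|_*\le r_0\}$, with the $C^2_{loc}$ topology, to $C^0_{loc}(\Sigma)$.
\end{proposition}

Thus $u_S$ solves \eqref{CH} as soon as $H_S=1+e_S$. We will not impose an orthogonality condition on $\phi$. We simply take $e_S=\eps^{-1}P\phi$, which makes the linearised operator invertible on all bounded functions.

\subsubsection{The linear problem}

Let $\mathcal D:=\{\phi\in L^\infty(\R^3):\Delta\phi\in L^\infty(\R^3)\}$. Its elements belong to $C^1\cap W^{2,2}_{loc}$ and satisfy
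\begin{equation}\label{grad}
\eps\|\nabla\phi\|_\infty\le C\big(\|\phi\|_\infty+\eps^2\|\Delta\phi\|_\infty\big).
\end{equation}

\begin{lemma}\label{lem_lin}
The operator
\[
L\phi:=\eps^2\Delta\phi+f'(U)\phi-\eps\,P\phi(y)\,U'
\]
is a bijection from $\mathcal D$ to $L^\infty(\R^3)$, and $\|\phi\|_\infty+\eps\|\nabla\phi\|_\infty\le C\|L\phi\|_\infty$.
\end{lemma}

\begin{proof}
In the sup norm, $L-\eps^2\Delta$ is uniformly bounded and $(\eps^2\Delta-\gamma)^{-1}$ has norm $1/\gamma$. So $L-\gamma_0$ is invertible for a large fixed $\gamma_0$. By \eqref{grad} and the method of continuity, it suffices to show that
\[
\|\phi\|_\infty\le C\|(L-\gamma)\phi\|_\infty\qquad\text{for }0\le\gamma\le\gamma_0.
\]
If this fails, there are $\eps_n\to0$, surfaces $S_n$, numbers $\gamma_n\to\gamma\ge0$, functions $\phi_n$ and points $x_n$ with
\[
\|\phi_n\|_\infty=1,\qquad|\phi_n(x_n)|\ge\tfrac12,\qquad\|(L_n-\gamma_n)\phi_n\|_\infty\to0.
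\]
By \eqref{grad}, a subsequence of $\phi_n(x_n+\eps_n\,\cdot)$ converges locally uniformly to a bounded Lipschitz function $\phi\not\equiv0$. If $\dist(x_n,S_n)/\eps_n$ is unbounded, then $\Delta\phi=(2+\gamma)\phi$, contrary to \eqref{max}.

Otherwise a subsequence of the rescaled surfaces converges locally in $C^1$ to a plane, since their curvature tends to zero and the width of their tubular neighbourhood tends to infinity. Let $v(t):=\tanh(t/\sqrt2)$. By dominated convergence, in suitable Euclidean coordinates $(y,t)\in\R^2\times\R$ we have
\[
\Delta\phi+f'(v)\phi-\gamma\phi=\bar\phi(y)v'(t),\qquad\bar\phi(y):=\int_\R\phi(y,t)v'(t)\,dt.
\]
Multiplying by $v'$ and integrating in $t$, we get $\Delta\bar\phi=(\gamma+\int v'^2)\bar\phi$. Hence $\bar\phi=0$ by \eqref{max}. Now we use the classical Darboux factorisation. If $A:=\partial_t+\sqrt2\,v$ and $A^*:=-\partial_t+\sqrt2\,v$, then
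\[
A^*A=-\partial_t^2-f'(v),\qquad AA^*=-\partial_t^2+1+v^2.
\]
So the bounded function $\psi:=A\phi$ solves $\Delta\psi=(1+v^2+\gamma)\psi$, and it vanishes by \eqref{max}. This means that each $\phi(y,\cdot)$ is a multiple of $v'$. As $\bar\phi=0$, we conclude that $\phi\equiv0$, a contradiction.
\end{proof}

\subsubsection{The proof of Proposition \ref{prop_red}: a contraction}

By \eqref{error}, equation \eqref{reduced} with $e_S:=\eps^{-1}P\phi$ is equivalent to
\begin{equation}\label{contraction}
L\phi=-\mathcal R+3U\phi^2+\phi^3.
\end{equation}
By Lemma \ref{lem_lin} and the contraction principle, \eqref{contraction} has exactly one solution with $\|\phi\|_\infty\le C_1\eps^2$, for a large fixed $C_1$. This solution satisfies $|\nabla\phi|\le C\eps$. Since $\int|U'|dz\le C$ and $\nu_S$ is Lipschitz, it follows that $|e_S|\le C\eps$ and
\[
|e_S(y)-e_S(y')|\le C\min\{\eps,|y-y'|\}\le C\eps^{1/2}|y-y'|^{1/2}.
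\]
This proves \eqref{est_red}.

Now fix $\eps$ and let $X_n\to X$ in $C^2_{loc}$. The maps $Y_n$ are uniformly bi-Lipschitz. Hence the signed distances converge locally uniformly in $\R^3$, and so do the nearest points, the normals and the curvatures in $\{|z|<\delta\}$. The solutions $\phi_n$ are uniformly bounded and Lipschitz. Every limit of a subsequence solves \eqref{contraction} for $S$, and equals $\phi$ by uniqueness. Thus $\phi_n\to\phi$ and $e_{S_n}\circ Y_n\to e_S\circ Y$, locally uniformly. \qed

\subsection{Conservation of the flux}

The point of the next lemma is that the constant does not depend on $s$. Inserting the bound $|e_S|\le C\eps$ in \eqref{balancing} would only give $C\eps s$.

\begin{lemma}\label{lem_cons}
If $H_S=1+e_S$ on $S':=Y(E_j[0,s])$, then $|F_j(s)-F_j(0)|\le C\eps$.
\end{lemma}

\begin{proof}
\textit{Step (i): the stress tensor.} Define $W$ by $W'=\eps\ell_\eps-f$ and $W(u_-)=0$, and set
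\[
T:=\eps^2\nabla u_S\otimes\nabla u_S-\Big(\frac{\eps^2}2|\nabla u_S|^2+W(u_S)\Big)\mathrm{Id}.
\]
Then $\diver T=N(u_S)\nabla u_S$. Multiplying \eqref{ODE} by $V'$ and integrating, we find
\[
W(V(t))=\frac12V'(t)^2-\eps\int_{-\infty}^tV'^2.
\]
In particular $W(u_+)=-\eps\sigma$, where $\sigma:=\int_\R V'^2\ge1/C$. Where $|z|<\delta$ we use this identity and \eqref{est_red}. Where $|z|\ge\delta$ we use \eqref{decay} with $R=|z|/2$, which applies because $N(u_S)=0$ in $\{|z|>\delta/2\}$. The result is
\begin{equation}\label{T}
T-\eps\sigma\mathbf 1_{S^+}\mathrm{Id}=
\begin{cases}
-V'(z/\eps)^2\big(\mathrm{Id}-\nu_S\otimes\nu_S\big)+O(\eps e^{-|z|/\eps}+\eps^2)&\text{if }|z|<\delta,\\
O(\eps^2e^{-|z|})&\text{if }|z|\ge\delta.
\end{cases}
\end{equation}

\smallskip
\textit{Step (ii): a test function.} Let $d_1:=\dist(\cdot,S')$ and $d_2:=\dist(\cdot,S\setminus S')$. Let $\eta$ be the convolution of the indicator function of the bounded set $\{d_2-2d_1>4\}$ with a fixed mollifier supported in the unit ball. Then $|\nabla\eta|+|\nabla^2\eta|\le C$. Since $d_2-2d_1$ is $3$-Lipschitz,
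\[
d_2-2d_1\ge1\quad\text{on }\supp\eta,\qquad d_2-2d_1\le7\quad\text{on }\supp(1-\eta).
\]
If $x\in\supp\eta$, the points of $S$ nearest to $x$ therefore lie in $S'$. By \eqref{reduced} and our hypothesis, $\diver T=0$ on $\supp\eta$.

Now let $x$ be a point of $\supp\nabla\eta$, or a point of $S'$ where $\eta\ne1$. Then $d_1(x)=|z(x)|$ and $d_2(x)\le2|z(x)|+7$. Join a point of $S'$ nearest to $x$ to a point of $\overline{S\setminus S'}$ nearest to $x$ by a shortest path in $S$. This path meets $\partial S'$, so \eqref{chord} for $S$ gives
\[
\dist(x,\partial S')\le C(1+|z(x)|).
\]
But $\partial S'$ consists of two curves of bounded diameter. Hence $\int_{\supp\nabla\eta}e^{-|z|}dx\le C$. For the same reason, the set $S'\cap\{\eta\ne1\}$ and the projection of $\supp\nabla\eta\cap\{|z|<\delta\}$ on $S$ have area at most $C$.

\smallskip
\textit{Step (iii): integration by parts.} For $|z|<\delta$ we have $\nabla\eta(x)\,dx=(\nabla\eta(y)+O(z))\,dA\,dz$. So \eqref{T} and Step (ii) give
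\[
0=\int_{\R^3}T\nabla\eta=\eps\sigma\Big(\int_{S^+}\nabla\eta-\int_S\nabla_S\eta\Big)+O(\eps^2)=\eps\sigma\int_S\eta\,(H_S-1)\nu_S+O(\eps^2).
\]
In the last equality we used the divergence theorem in $S^+$ and the identity $\Delta_Sx=H_S\nu_S$. On $S$, the function $\eta$ differs from $\mathbf 1_{S'}$ only on a subset of $S'$ of bounded area, where $|H_S-1|=|e_S|\le C\eps$. Thus $\int_{S'}(H_S-1)\nu_S=O(\eps)$, and \eqref{balancing} concludes the proof.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec_proof}

It remains to find a surface $S$ close to $\Sigma$ with $H_S=1+e_S$. We set $r:=\eps^{1/4}$.

\subsection{The truncated problem: a fixed point argument}

The set
\[
\mathcal B:=\{g\in C^{0,1/2}(\Sigma):\|g\|\le r\}
\]
is convex, and compact in $C^0_{loc}(\Sigma)$. For $g\in\mathcal B$ we define a cutoff function $\zeta=\zeta[g]$, equal to $1$ on $\mathbf K$, by
\[
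\zeta(s):=\min\Big\{1,\Big(2-\frac1r\max_{[0,s]}|m_j[g]|\Big)_+\Big\}\qquad\text{on }E_j.
\]
Since $|m_j[g]'|\le Cr$, the function $\zeta$ is $C$-Lipschitz, and so $\|\zeta g\|\le C\|g\|$. On each end, $\zeta$ is non increasing, $\zeta(0)=1$, and $|m_j[g]|\le2r$ wherever $\zeta>0$. As $m_j[\zeta g]'=\zeta\,m_j[g]'$, an integration by parts gives
\[
|m_j[\zeta g](s)|=\Big|\zeta(s)\,m_j[g](s)-\int_0^s\zeta'\,m_j[g]\Big|\le2r.
\]
By \eqref{G1}, the field $X:=G(\zeta g)$ satisfies $\|X\|_*\le Cr\le r_0$ for small $\eps$. With the corresponding $Y$ and $S$, we put
\[
\mathcal T(g):=e_S\circ Y-\mathcal Q(X).
\]
By \eqref{est_red} and \eqref{H_S}, $\|\mathcal T(g)\|\le Cr^2$. Hence $\mathcal T$ maps $\mathcal B$ into itself for small $\eps$.

If $g_n\to g$ in $\mathcal B$, then $\zeta[g_n]g_n\to\zeta[g]g$ locally uniformly. So $\mathcal T$ is continuous, by the last assertions of Propositions \ref{prop_G} and \ref{prop_red}. The Schauder-Tychonoff theorem provides a fixed point $g\in\mathcal B$. In view of \eqref{H_S}, it satisfies
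\begin{equation}\label{fixed}
\|g\|\le Cr^2,\qquad(H_S-1-e_S)\circ Y=(\zeta-1)g.
\end{equation}

\subsection{Removal of the truncation}

\begin{lemma}\label{lem_zeta}
If $\eps$ is small, the fixed point satisfies $\zeta\equiv1$.
\end{lemma}

\begin{proof}
If not, there are an end $E_j$ and a first $s_1>0$ such that $|m_j[g](s_1)|=r$. On $[0,s_1]$ we have $\zeta=1$, so $g$ and $\zeta g$ have the same moments $(p_j,q_j)$ there. Moreover $H_S=1+e_S$ on $Y(E_j[0,s_1])$, by \eqref{fixed}. Lemma \ref{lem_cons} and then \eqref{flux1} give
\begin{equation}\label{final}
|F_j(s)-F_j(0)|\le Cr^4,\qquad|p_j(s)|\le Cr^2\qquad\text{for }0\le s\le s_1.
\end{equation}
If $E_j$ is not cylindrical, then $r=|p_j(s_1)|\le Cr^2$, which is false for small $\eps$.

If $E_j$ is cylindrical, we claim that $|q_j(s_1)|\le Cr^{3/2}$, which gives a contradiction in the same way. Let $s_0:=r^{-1/2}$. Since $|g|\le Cr^2$, we have $|q_j|\le Cr^{3/2}$ on $[0,s_0]$, so we may assume that $s_1>s_0$. For $s_0\le s\le s_1$, it follows from \eqref{omega}, \eqref{G2} and \eqref{final} that
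\[
|\omega_j|+|\omega_j'|\le2r,\qquad|\nabla(X-\omega_j\nu)|+e^{-\lambda s}\le Cr^2.
\]
Thus \eqref{flux2} applies, with $Cr$ in place of $r$, and yields $F_j(s)\cdot\mathbf c_j=\pi-\pi|q_j(s)|^2+O(r^3)$. By \eqref{final},
\[
|q_j(s_1)|^2\le|q_j(s_0)|^2+Cr^3\le Cr^3,
\]
as claimed.
\end{proof}

\subsection{Conclusion}

By \eqref{fixed} and Lemma \ref{lem_zeta}, $H_S=1+e_S$ on the whole of $S$. By \eqref{reduced}, $u_\eps:=u_S$ is a bounded solution of \eqref{CH}, and it is smooth by elliptic regularity.

Let $K\subset\Sigma^\pm$ be compact, and let $3R:=\dist(K,\Sigma)$. We have $|X(y)|\le C\eps^{1/4}(1+|y|)$. For small $\eps$, all the surfaces $(\mathrm{id}+tX)(\Sigma)$, $0\le t\le1$, therefore stay at distance at least $2R$ from $K$. Hence $K\subset S^\pm$, and $|u_\eps-u_\pm|\le1/10$ on $B_R(x)$ for every $x\in K$, if $\eps$ is small. By \eqref{decay}, $u_\eps-u_\pm$ and all its derivatives tend to $0$ uniformly on $K$. Since $u_\pm\to\pm1$, Theorem \ref{main} is proved. \qed

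\end{document}
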